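# Double points of line arrangements of small height

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

For an arrangement of $n$ lines in $\mathbb P^2_{\mathbb C}$, let $t_r$ be the number of points of multiplicity $r$. From his orbifold Bogomolov–Miyaoka–Yau inequality, Langer deduced that
$$t_2+\tfrac34t_3\ \ge\ n+\sum_{r\ge5}\Big(\frac{r^2}{4}-r\Big)t_r$$
if no multiplicity exceeds $2n/3$. This is an equivalent form of [La], Proposition 11.3.1. Like Hirzebruch's inequality [Hr], it does not separate double points from triple points.

Apart from pencils, the known arrangements with $t_2=0$ are the Fermat, Klein and Wiman arrangements. They consist of the mirrors of $G(m,m,3)$ with $m\ge3$, of $G_{24}$ and of $G_{27}$, and we call them *classical*. Whether there are others is the planar complex Sylvester–Gallai problem (see [Ha], Open Problem 1.1.6).

The aim of this work was to settle that problem for large $n$. **This aim is not reached**, even over a fixed number field. We prove two partial results.

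The first concerns a standard source of multiple points. Among the integral vectors $x,y$ in a box, a positive proportion of the pairs have $x+y$ in the box. The corresponding lines therefore have quadratically many points of multiplicity at least $3$. The classical arrangements have small integral coefficients, so one might hope to find new examples by selecting suitably from a large box, for instance over the Eisenstein integers. The following theorem rules this out for every selection that is not too sparse.

**Theorem 0.1.** *For every $g$ there is an effectively computable $A=A(g)$ with the following property. Let $K\subset\mathbb C$ be a number field of degree at most $g$, let $0<\varepsilon\le\frac12$ and let $B\ge\varepsilon^{-A}$. Then any arrangement of $n\ge\varepsilon B^3$ lines defined over $K$, all of height at most $B$, satisfies*
$$t_2\ \ge\ \varepsilon^{A}\,n\cdot\max\big(1,\ n\exp(-\varepsilon^{-A})\big).$$

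Heights are relative to $K$, so there are $O(B^3)$ lines of height at most $B$.

**Corollary 0.2.** *Consider arrangements over number fields of degree at most $g$.*

1. *For fixed $\varepsilon$ and large $B$, any $n\ge\varepsilon B^3$ lines of height at most $B$ have at least $c(g,\varepsilon)n^2$ double points, where $c(g,\varepsilon)>0$.*
2. *There are $\eta=\eta(g)>0$ and $n_0(g)$ such that every arrangement of $n\ge n_0(g)$ lines without double points contains a line of height greater than $n^{1/3+\eta}$.*

Part 1 is immediate. For part 2, define $B$ by $n=B^{3-1/A}$ and take $\varepsilon=B^{-1/A}$.

The second result has no arithmetic hypothesis and holds for all $n$. Call a subarrangement *closed* if, together with any two of its lines, it contains every line of the arrangement through their common point. A set of lines *generates* the smallest closed subarrangement containing it.

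**Theorem 0.3.** *Suppose that a complex line arrangement is not a pencil, and that any three non-concurrent lines in it generate a classical arrangement. Then the arrangement is classical. In particular, a smallest non-classical arrangement without double points, other than a pencil, must be generated by three of its lines.*

Over $\mathbb R$, Green and Tao [GT] described the arrangements with $O(n)$ double points. Their proof starts from Euler's formula for the real plane. Also over $\mathbb R$, the recent preprint [CT] treats quadratically many triple points when the multiplicities are bounded.

Over $\mathbb C$, Kelly [Ke] proved that a finite set without ordinary lines is coplanar. Kroeker and Lund [KL] obtained quadratically many ordinary lines for sets that are far from coplanar. In the plane, the closest earlier result is Cohen's [Co]. It gives an ordinary line for a non-collinear set on $m$ concurrent lines, one of which carries more than $m-2$ points besides the common point.

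The proof of Theorem 0.1 is an extremal argument, in the tradition of Kelly's proof of the Sylvester–Gallai theorem and of the complex arguments in [EPS] and [Co]. The quantity made extremal here is a height. If two points are distinct modulo every prime, the line joining them has large height, which constrains every third point on it. For a nearly extremal pair, convexity forces a third point to be close to one of the first two, and the product formula forbids this.

The paper is organized as follows. Section 1 contains the counting estimates. In Section 2 we select congruence classes on which the finite places are under control. Section 3 contains the convexity argument. Theorems 0.1 and 0.3 are proved in Sections 4 and 5.

*Notation.*

We work in the dual plane. An arrangement becomes a set $P$ of $n$ points, and $t_2$ becomes the number of *ordinary* lines, that is, lines containing exactly two points of $P$.

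The absolute values of $K$ are normalized to satisfy the product formula. At an infinite place, $|\cdot|_v$ is the usual absolute value raised to the power $n_v=[K_v:\mathbb R]$. For $x\in K_v^3$, let $\|x\|_v$ be the $n_v$-th power of the Euclidean norm if $v$ is infinite, and the maximum norm if $v$ is finite. Put
$$H(x)=\prod_v\|x\|_v,\qquad d_v(x,y)=\frac{\|x\wedge y\|_v}{\|x\|_v\|y\|_v}\le1 .$$
Then $d_v$ is an ultrametric for finite $v$, and $d_v^{1/n_v}$ is the chordal metric for infinite $v$. The height of a line is the height of its equation.

We fix one infinite place $w$. Constants implied by $\ll$ and $\gg$ depend only on $g$.

## 1. Points of bounded height

If $\ell$ is the line through distinct points $p,q\in\mathbb P^2(K)$, the definitions give
$$H(\ell)=H(p)H(q)\prod_v d_v(p,q).\tag{1.0}$$
The estimates below are upper bounds of the kind familiar from Schanuel's theorem [Sc]. We derive them from (1.0) to obtain the uniformity we need.

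**Lemma 1.1.** *Let $0<\lambda_v\le1$, with $\lambda_v=1$ for almost all $v$, and put $\lambda=\prod\lambda_v$. Let $X\subset\mathbb P^2(K)$ consist of points of height at most $B$, with $d_v\le\lambda_v$ on $X\times X$ for all $v$.*

1. *For every line $\ell$ over $K$ we have $|X\cap\ell|\ll1+\lambda B^2/H(\ell)$.*
2. *If $\lambda B\ge1$, then $|X|\ll\lambda^2B^3$.*

*Proof.* By (1.0), distinct points of $X\cap\ell$ satisfy
$$\lambda_wH(\ell)/(\lambda B^2)\le d_w\le\lambda_w .$$
A $d_w$-ball of radius $r\le1$ in $\mathbb P^1(K_w)$ has measure comparable to $r$. Part 1 follows by packing.

Apply part 1 in the dual plane with all $\lambda_v=1$. It shows that a point $q$ lies on $\ll1+L^2/H(q)$ lines of height at most $L$. Summing over dyadic ranges gives
$$\sum_{\ell\ni q,\ H(\ell)\le L}\frac1{H(\ell)}\ll1+\frac{L}{H(q)}.\tag{1.1.1}$$

Now fix $q\in X$. Every other point of $X$ lies on a line through $q$ of height at most $L=\lambda BH(q)$. Hence
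$$|X|\ll 1+\lambda^2B^2H(q)+\lambda B^2(1+\lambda B)\ll\lambda^2B^3,$$
Q.E.D.

**Lemma 1.2.** *Let $H(q)\le B$ and $0<\lambda\le1$. The number of points $p\ne q$ with $H(p)\le B$ and $\prod_vd_v(p,q)\le\lambda$ is $\ll B^2+\lambda B^3$.*

*Proof.* These points lie on lines $\ell\ni q$ with $H(\ell)\le\lambda BH(q)\le B^2$. By Lemma 1.1, such a line has $\ll B^2/H(\ell)$ points of height at most $B$. Now use (1.1.1), Q.E.D.

## 2. Choice of congruence classes

**2.1.** In Sections 2–4, $P$ is a set as in Theorem 0.1, and $t(p)=H(p)/B\le1$.

Let $S$ consist of the infinite places and all places above the rational primes up to some bound. We choose the bound, depending only on $g$, so that
$$\sum_{\mathfrak p\notin S}N\mathfrak p^{-3/2}\le\tfrac14 .$$
Put $s=|S|$ and
$$\beta=c_0\varepsilon,\quad \mu=c_1\varepsilon^{s+3},\quad \sigma=\beta(\mu/16)^2,\quad \kappa=\sigma\mu/16,\quad k=C\varepsilon^{-11}\kappa^{-2},\quad \rho=k^{-4}.$$
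The constants $c_0,c_1$ are small and $C$ is large. They depend only on $g$ and are chosen in this order. No implied constant below depends on $C$.

Since $\varepsilon\le\frac12$, all these parameters and their inverses are bounded by fixed powers of $1/\varepsilon$. By taking $A$ large, we may assume that $B$ exceeds any prescribed power of them.

Let $P_1=\{p\in P:t(p)\ge\beta\}$. By Lemma 1.1 we have $|P\setminus P_1|\ll\beta^3B^3$. So $|P_1|\ge n/2$ if $c_0$ is small.

For each $v\in S$, partition $\mathbb P^2(K_v)$ into $\ll\rho^{-2}$ Borel sets of $d_v$-diameter at most $\rho$. At finite places use residue classes. At infinite places use the Voronoi cells of a maximal separated set, so that each piece has invariant measure $\gg\rho^2$. A *cell* is a product $Q=\prod_{v\in S}Q_v$ of such pieces.

There are $\ll\rho^{-2s}$ cells, and by Lemma 1.1 each contains $\ll\rho^{2s}B^3$ points of $P$. Hence there are $\gg\varepsilon\rho^{-2s}$ cells that each contain $\gg\varepsilon\rho^{2s}B^3$ points of $P_1$. We call these cells *rich*.

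**2.2.** Let $\mathfrak m$ be a nonzero integral ideal prime to $S$. Two points are *congruent modulo $\mathfrak m$* if $d_{\mathfrak p}\le|\mathfrak m|_{\mathfrak p}$ for all $\mathfrak p$. There are at most $N\mathfrak m^3$ classes.

For a class $a$ with representative $y$, and for $\mathfrak p\notin S$, put
$$b_{\mathfrak p}(q)=\max\big(d_{\mathfrak p}(y,q),\,|\mathfrak m|_{\mathfrak p}\big).$$
This does not depend on $y$, and it equals $1$ if $\mathfrak p\nmid\mathfrak m$. By the ultrametric inequality,
$$d_{\mathfrak p}(p,q)\le b_{\mathfrak p}(q)\qquad\text{for all }p\in a.\tag{2.2.1}$$
We say that $p\in a$ is *good for $q$* if equality holds in (2.2.1) for every $\mathfrak p\notin S$. This forces $p\ne q$.

The next lemma uses the usual density increment device of maximizing a weighted count.

**Lemma 2.3.** *For every rich cell $Q$ there are an ideal $\mathfrak m$ with $N\mathfrak m\ll\varepsilon^{-2}$ and a class $a$ modulo $\mathfrak m$ such that $X=P_1\cap Q\cap a$ has the following properties:*

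1. *$|X|\gg\varepsilon^4\rho^{2s}B^3$;*
2. *for every $q\in P$, at least half of the points of $X$ are good for $q$.*

*Proof.* Among all pairs $(\mathfrak m,a)$ with $\mathfrak m$ prime to $S$ and $N\mathfrak m\le B^{1/2}$, choose one that maximizes $|P_1\cap Q\cap a|\cdot N\mathfrak m^{3/2}$. Compare it with the unit ideal, and apply Lemma 1.1 with $\lambda=\rho^s/N\mathfrak m\ge1/B$. We get
$$\varepsilon\rho^{2s}B^3\ll|X|\,N\mathfrak m^{3/2}\ll\rho^{2s}B^3N\mathfrak m^{-1/2}.$$
This gives $N\mathfrak m\ll\varepsilon^{-2}$ and part 1. In particular $N\mathfrak m\le B^{1/4}$.

Fix $q\in P$. If (2.2.1) is strict at $\mathfrak p$, then $b_{\mathfrak p}(q)=|\mathfrak m|_{\mathfrak p}$ and $d_{\mathfrak p}(p,q)\le|\mathfrak{mp}|_{\mathfrak p}$. So the points of $X$ for which this happens lie in one class modulo $\mathfrak{mp}$.

If $N\mathfrak p\le B^{1/4}$, maximality shows that this class has at most $|X|N\mathfrak p^{-3/2}$ points of $X$. These primes together exclude at most $|X|/4$ points.

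A point excluded by a larger prime satisfies $\prod_vd_v(p,q)\le B^{-1/4}$. By Lemma 1.2 there are $\ll B^{11/4}$ such points. By part 1 this is at most $|X|/4$, Q.E.D.

**2.4.** There are at most $\zeta(2)^gx^2$ ideals of norm at most $x$. So only $\ll\varepsilon^{-10}$ pairs $(\mathfrak m,a)$ can occur in Lemma 2.3.

By the pigeonhole principle, there is a family $\mathcal Q$ of $\gg\varepsilon^{11}\rho^{-2}$ rich cells that share the same pair $(\mathfrak m,a)$ and the same factors $Q_v$ for all $v\ne w$. The union $U\subset\mathbb P^2(K_w)$ of their factors $Q_w$ has measure $\gg\varepsilon^{11}$.

Choose $y_v\in Q_v$ for $v\in S\setminus\{w\}$. For $q\in P$ put
$$\gamma(q)=t(q)\prod_{v\in S\setminus\{w\}}d_v(y_v,q)\prod_{\mathfrak p\notin S}b_{\mathfrak p}(q)\in[0,1].$$
Let $x_q\in K_w^3$ be a unit vector representing $q$, and put
$$e_q=\gamma(q)^{1/n_w}x_q .$$
Bars without a subscript denote the usual absolute value or the Euclidean norm.

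## 3. Nearly extremal points

The following standard fact is a quantitative form of the differentiability almost everywhere of a support function.

**Lemma 3.1.** *Let $\nu$ be a probability measure on the unit ball of $\mathbb R^N$, where $N\le6$. Put*
$$\Psi(\varphi)=\frac1k\log\int e^{k\langle\varphi,x\rangle}\,d\nu(x),$$
*and let $\nu_\varphi$ be the probability measure proportional to $e^{k\langle\varphi,x\rangle}\nu$. Every subset of the unit ball of measure $\theta>0$ contains a $\varphi$ for which the mean $\bar e$ of $\nu_\varphi$ satisfies*
$$\int|x-\bar e|^2\,d\nu_\varphi\ll\frac1{k\theta},\qquad \langle\varphi,\bar e\rangle\ge\Psi(\varphi).$$

*Proof.* The function $\Psi$ is smooth and convex. Its gradient is $\bar e$, and its Laplacian is $k\int|x-\bar e|^2d\nu_\varphi$. Since $|\nabla\Psi|\le1$, the divergence theorem bounds the integral of the Laplacian over the unit ball by an absolute constant. This gives the first inequality for some $\varphi$ in the given set. The second follows from convexity and $\Psi(0)=0$, Q.E.D.

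**3.2.** Let $\nu$ be the distribution of $ue_q$, where $q$ is uniform in $P$ and $u$ is an independent uniform scalar of absolute value $1$ in $K_w$. We identify a $K_w$-linear form $\varphi$ with the real form $\operatorname{Re}\varphi$.

Consider the forms with $\frac12\le|\varphi|\le1$ whose kernel meets $U$. They make up a set of measure $\gg\varepsilon^{11}$, because a random point on a random line is uniformly distributed in the plane. Fix $\varphi$ in this set as in Lemma 3.1, with mean $\bar e$.

Put $\alpha(q)=|\varphi(e_q)|\in[0,1]$. The tilted distribution of the pair $(q,u)$ gives the point $q$ the weight
$$m(q)=\frac{h(k\alpha(q))}{\sum_{q'\in P}h(k\alpha(q'))},\qquad\text{where } h(z)=\int e^{z\operatorname{Re}u}\,du .$$
For $z\ge0$ we have $1\le h(z)\le e^z$ and $0\le(\log h)'(z)\le1$. Therefore
$$m(q)\le\min(1,e^k/n),\tag{3.2.1}$$
and for every $D\ge0$,
$$\alpha(r)\ge\alpha(q)-D/k\quad\Longrightarrow\quad m(r)\ge e^{-D}m(q).\tag{3.2.2}$$

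Call $q\in P$ *central* if $|ue_q-\bar e|\le\kappa$ for some scalar $u$ of absolute value $1$.

**Lemma 3.3.**

1. *The points that are not central have total weight $\ll1/C$.*
2. *Every central point $q$ satisfies $\alpha(q)\ge\mu/8$.*
3. *Any two central points satisfy $d_w<\sigma$.*

*Proof.* Part 1 is Chebyshev's inequality, since the variance is $\ll\varepsilon^{-11}/k=\kappa^2/C$.

For the other parts we first bound $\bar e$ from below. By Lemma 1.1, for each $v\in S\setminus\{w\}$ only $\ll\beta^2B^3$ points of $P$ satisfy $d_v(y_v,q)\le\beta$. The strip $|\varphi(x_q)|^{n_w}\le\beta$ is covered by $\ll1/\beta$ sets of $d_w$-diameter $\ll\beta$, so it contains $\ll\beta B^3$ points of $P$.

If $c_0$ is small, at least $n/4$ points of $P_1$ avoid all these sets. For such a point,
$$\alpha(q)\ge\alpha(q)^{n_w}\ge\beta^{s+1}/N\mathfrak m\ge\mu,$$
where the last inequality fixes the choice of $c_1$.

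Thus $\operatorname{Re}\varphi\ge\mu/2$ on a set of $\nu$-measure at least $\frac14\cdot\frac13$. It follows that
$$|\bar e|\ge\operatorname{Re}\varphi(\bar e)\ge\Psi(\varphi)\ge\frac\mu2-\frac{\log12}{k}\ge\frac\mu4 .$$
Since $\kappa\le\mu/8$, this proves part 2.

A central point is at chordal distance at most $4\kappa/\mu$ from the point $[\bar e]$. Two central points therefore satisfy $d_w\le8\kappa/\mu=\sigma/2$, Q.E.D.

## 4. Proof of Theorem 0.1

**4.1.** Choose $Q\in\mathcal Q$ such that $Q_w$ meets the kernel of $\varphi$, and let $X=P_1\cap Q\cap a$ be as in Lemma 2.3.

For $p\in X$, define $\gamma_p$ like $\gamma$, with $p$ in place of each $y_v$. Let $\varphi_p$ be the composition of $\varphi$ with the orthogonal projection onto $x_p^\perp$. Put
$$\alpha_p(q)=\gamma_p(q)^{1/n_w}\,|\varphi_p(x_q)| .$$
Each $Q_v$ has $d_v$-diameter at most $\rho$. Hence $|\gamma_p-\gamma|\ll\rho^{1/2}$ and $|\varphi_p-\varphi|=|\varphi(x_p)|\le\rho^{1/2}$. Consequently
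$$|\alpha_p(q)-\alpha(q)|\ll\rho^{1/4}=1/k\qquad\text{for all }q\in P.\tag{4.1.1}$$

**Lemma 4.2.** *Let $q$ be central, let $p\in X$ be good for $q$, and let $\ell$ be the line through $p$ and $q$.*

1. *The point $q$ is the only central point on $\ell$.*
2. *Every $r\in P\cap\ell$ other than $p$ satisfies $m(r)\gg m(q)$.*

*Proof.* For $r\in P\cap\ell$ with $r\ne p$, the projection of $x_r$ onto $x_p^\perp$ has length $d_w(p,r)^{1/n_w}$. Its direction depends only on $\ell$. Hence
$$|\varphi_p(x_r)|^{n_w}=\xi\,d_w(p,r),$$
where $\xi\in[0,1]$ does not depend on $r$. By (2.2.1) and (1.0),
$$\alpha_p(r)^{n_w}=\xi\,\gamma_p(r)\,d_w(p,r)\ \ge\ \xi\,t(r)\prod_vd_v(p,r)=\xi\,\frac{H(\ell)}{B\,H(p)} .\tag{4.2.1}$$

The right-hand side does not depend on $r$. Since $p$ is good for $q$, equality holds for $r=q$. Thus $\alpha_p(r)\ge\alpha_p(q)$, and part 2 follows from (4.1.1) and (3.2.2).

For large $C$, Lemma 3.3 and (4.1.1) give $\alpha_p(q)\ge\mu/16$. The equality case of (4.2.1) then yields
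$$H(\ell)\ge B^2\,t(p)\,\alpha_p(q)^{n_w}\ge\sigma B^2 .$$
By (1.0), any two distinct points of $P\cap\ell$ satisfy $d_w\ge\sigma$. By Lemma 3.3 they cannot both be central, Q.E.D.

**4.3.** Consider all pairs $(p,q)$ as in Lemma 4.2, and give each the weight $m(q)$. For large $C$, the central points have total weight at least $\frac12$. By Lemma 2.3, the pairs have total weight at least $|X|/4$.

If the line through such a pair is not ordinary, choose a third point $r\in P$ on it. By Lemma 4.2:

- the point $r$ is not central;
- we have $m(q)\ll m(r)$;
- the pair $(p,r)$ determines $q$.

So these pairs have total weight
$$\ll|X|\sum_{r\text{ not central}}m(r)\ll|X|/C .$$
For large $C$ this is at most $|X|/8$.

The pairs that span ordinary lines therefore have total weight at least $|X|/8$. They span distinct lines, because each such line contains exactly one central point. By (3.2.1),
$$t_2\ \ge\ \frac{|X|}{8}\max\big(1,\ ne^{-k}\big).$$

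Finally, $|X|\gg\varepsilon^4\rho^{2s}B^3\gg\varepsilon^4\rho^{2s}n$. For $A$ large in terms of $g$ we have $|X|/8\ge\varepsilon^An$ and $k\le\varepsilon^{-A}$, Q.E.D.

*Remark.* The density hypothesis enters through the comparison of $P$ with the upper bounds of Section 1. For a sparse set, those bounds exclude neither concentration at the infinite places nor congruences modulo large primes. This is why the argument does not give finiteness over a fixed number field.

## 5. Arrangements generated by three lines

We now prove Theorem 0.3. The proof attaches an involution to each point, as in the theory of Hall triple systems and Fischer spaces. It then uses the following theorem of Kelly to make the involutions linear.

**Theorem 5.1** ([Ke]). *If every line through two points of a finite subset of $\mathbb P^3_{\mathbb C}$ contains a third point of the subset, then the subset is coplanar.*

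**5.2.** Let $\Sigma$ be the point set dual to a classical arrangement, that is, the set of roots of its group. Each $p=[v_p]\in\Sigma$ gives a reflection of order $2$ preserving $\Sigma$:
$$v\longmapsto v-\lambda_{\Sigma,p}(v)\,v_p,\qquad\lambda_{\Sigma,p}(v_p)=2 .$$

The parabolic subgroups of rank $2$ in these groups are dihedral of order at least $6$ (see [OT], Chapter 6 and Appendix C). So on a line $\ell$ spanned by $\Sigma$, the points of $\Sigma$ form a regular $r$-gon with $r\ge3$, up to a projective transformation.

A projective automorphism of this $r$-gon preserves its circle, and so preserves or reverses the cyclic order. Hence exactly one nontrivial automorphism fixes a given vertex $p$. The reflection in $p$ induces this automorphism, and $\lambda_{\Sigma,p}$ vanishes at its second fixed point. It follows that *the restriction of $\lambda_{\Sigma,p}$ to the vector plane over $\ell$ depends only on $v_p$ and on the set $\Sigma\cap\ell$.*

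*Proof of Theorem 0.3.* Let $P$ be the dual point set, with representing vectors $v_q$. Every pair of points of $P$ lies in a closed classical subset. In particular $P$ has no ordinary lines.

Fix $p\in P$. For $q\in P$ put $\lambda(q)=\lambda_{\Sigma,p}(v_q)$, where $\Sigma$ is any closed classical subset containing $p$ and $q$. For $q\ne p$, the set $\Sigma$ contains all points of $P$ on the line $pq$. By 5.2, the value $\lambda(q)$ does not depend on $\Sigma$.

The points of $P$ on any spanned line lie, together with $p$, in one closed classical subset. So $\lambda$ is linear on them. Hence the points $[v_q:\lambda(q)]\in\mathbb P^3$ span no ordinary line, and by Theorem 5.1 they are coplanar.

Since the $v_q$ span $\mathbb C^3$, the function $\lambda$ is the restriction of a linear form. The reflection $s_p(v)=v-\lambda(v)v_p$ agrees with the reflection of every closed classical subset through $p$. It therefore preserves $P$.

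Let $\Gamma$ be the group generated by all the $s_p$. The set $P$ contains four points in general position, so $\Gamma$ has finite image in $PGL_3(\mathbb C)$. Its determinants are $\pm1$, so $\Gamma$ is finite. It is irreducible, because it contains the group of a classical subset.

In a finite group, a reflection of order $2$ is determined by its root line. Thus the $s_p$ form a generating union of conjugacy classes of reflections.

By the Shephard–Todd classification [ST], $\Gamma$ is one of
$$G(m,m,3)\ (m\ge2),\qquad G(2m,m,3)\ (m\ge1),\qquad G_{23},\quad G_{24},\quad G_{27}.$$
The group $G(2m,m,3)$ has two classes of reflections, and both are needed to generate it. Each of the other groups has a single class. In all cases, $P$ is the full set of roots of $\Gamma$.

The arrangements of $G(2,2,3)$, $G(2m,m,3)$ and $G_{23}$ have double points. The remaining groups give exactly the classical arrangements.

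For the last assertion, take a smallest non-classical arrangement without double points that is not a pencil. Any three non-concurrent lines in it generate a subarrangement without double points. If all these subarrangements were proper, they would be classical, and then so would the whole arrangement, Q.E.D.
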